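\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\A{\mathcal A}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\one{\mathbf 1}
\def\ii{\mathrm i}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Ascent Sequences Avoiding a Decreasing Pattern\\[2mm] of Arbitrary Length}
\vskip 6mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.}
Yan proved that $210$-avoiding ascent sequences of length $n$ are in bijection with $3$-nonnesting set partitions of $\{1,\ldots,n\}$, so that their number is asymptotic to a constant times $9^nn^{-7}$. We treat the pattern $k\cdots210$ for every $k\geq2$. We encode the avoiding sequences bijectively by walks on marked partitions, and prove that their number is asymptotic to $C_k\mu_k^nn^{-\alpha_k}$. Here $\mu_k$ is an explicit algebraic number and $\alpha_k$ is given by the principal eigenvalue of an explicit spherical simplex. For every $k\geq3$ these sequences outnumber the $(k+1)$-nonnesting partitions by an exponential factor. We also show that the series counting them by length and number of one-letter extensions is D-finite only for $k=2$, and that the series counting them by length and number of ascents is never D-finite.

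\noindent {\sc Key words}: ascent sequence, decreasing pattern, nonnesting set partition, walk in a cone, D-finite series.

\noindent {\sc AMS Mathematical Subject Classifications}: 05A05, 05A16, 60G50.

\section{Introduction}

This paper determines the asymptotic number of ascent sequences that avoid a decreasing pattern of any prescribed length. We begin with the definitions.

For a word $x=x_1\cdots x_n$ on the nonnegative integers, let $\asc(x)$ count the indices $i$ with $x_i<x_{i+1}$. The word is an {\em ascent sequence} if $x_1=0$ and $x_{i+1}\leq\asc(x_1\cdots x_i)+1$ for $1\leq i<n$. It is {\em primitive} if adjacent letters always differ. Ascent sequences go back to Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{BCDK}, and pattern avoidance in them to Duncan and Steingr\'{\i}msson \cite{DS}. Throughout, $k\geq2$, $[n]=\{1,\ldots,n\}$, and ``decreasing'' means strictly decreasing. Let $\A_n^k$ be the set of ascent sequences of length $n$ that avoid $k\cdots210$, that is, have no decreasing subsequence of length $k+1$.

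Join the consecutive elements of each block of a set partition by arcs. The partition is {\em $m$-nonnesting} if no $m$ of its arcs are pairwise nested. The following theorem was conjectured in \cite{DS}.

\begin{theorem}{\upshape (Yan \cite{Yan})}\label{yan}
There is a bijection between $\A_n^2$ and the $3$-nonnesting partitions of $[n]$.
\end{theorem}

Other proofs were given by Lin \cite{Lin} and Yan \cite{Yan2}. Together with the work of Chen et al.\ \cite{Chen} and of Bousquet-M\'elou and Xin \cite{BX}, the theorem yields $|\A_n^2|\sim C\,9^nn^{-7}$. Lin \cite{Lin} proposed the study of longer decreasing patterns. A result of Conway, Conway, Elvey Price and Guttmann \cite{CCEG} implies that $\lim_n|\A_n^k|^{1/n}$ exists, but to our knowledge this limit has not been found for any $k\geq3$.

To state our result, let $d\geq2$ and $\sigma>0$, write $\bar z=(z_1+\cdots+z_d)/d$, and consider the simplicial cone
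$$K_d(\sigma)=\{z\in\R^d:\ (1-\sigma)\bar z<z_1<z_2<\cdots<z_d\}.$$
Let $\Lambda$ be the smallest Dirichlet eigenvalue of the spherical Laplacian on the intersection of this cone with the unit sphere, and put
\begin{equation}\label{alphadef}
\alpha(d,\sigma)=1+\sqrt{\Lambda+(d/2-1)^2}.
\end{equation}

\begin{theorem}\label{main}
Let $k\geq2$, let $\xi$ be the unique root in $(0,1)$ of
\begin{equation}\label{xi}
2(1-\xi)^k+k\xi(1+\xi)=2,
\end{equation}
and set
$$\mu_k=\Big(\frac1{\xi^2}-1\Big)\Big(\frac1{(1-\xi)^k}-1\Big),\qquad
\sigma_k=\Big(1-2\,\frac{\xi^2+(1-\xi)^k}{1+\xi}\Big)^{1/2},\qquad
\alpha_k=\alpha(k,\sigma_k).$$
There is a constant $C_k>0$ such that
$$|\A_n^k|\sim C_k\,\mu_k^n\,n^{-\alpha_k}\qquad(n\to\infty).$$
\end{theorem}

For $k=2$ we have $\xi=1/2$, and the cone is a wedge of angle $\pi/6$. This gives $\mu_2=9$ and $\alpha_2=7$, as it should. The first new value is $\mu_3=(159+19\sqrt{57})/16=18.90\ldots$.

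\begin{corollary}\label{cor}
For every $k\geq3$ we have $\mu_k>(k+1)^2$, and the ratio of $|\A_n^k|$ to the number of $(k+1)$-nonnesting partitions of $[n]$ grows exponentially with $n$. As $k\to\infty$, we have $\alpha_k=\Theta(k^2)$ and
$$\frac{\mu_k}{k^2}\to\frac1{\omega(2-\omega)}=1.544\ldots,$$
where $\omega$ is the positive root of $2e^{-\omega}+\omega=2$.
\end{corollary}

The case $k=2$ is exceptional in a second way. For $x\in\A_n^k$, let $\ext(x)$ be the number of letters $v$ with $xv\in\A_{n+1}^k$. For a statistic $\mathrm{st}$, put
$$F_k^{\mathrm{st}}(t,q)=\sum_{n\geq1}\sum_{x\in\A_n^k}q^{\mathrm{st}(x)}t^n.$$
A series is {\em D-finite} if, in each variable, it satisfies a nontrivial linear differential equation with polynomial coefficients.

\begin{theorem}\label{dfin}
The series $F_k^{\ext}(t,q)$ is D-finite if and only if $k=2$. The series $F_k^{\asc}(t,q)$ is not D-finite for any $k\geq2$. In all the negative cases there is no such equation in the variable $t$.
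\end{theorem}

The positive case is a consequence of Lin's work \cite{Lin}. We do not decide whether the univariate series $\sum_n|\A_n^k|t^n$ is D-finite for $k\geq3$. By Lemma \ref{gfun} below, it is not whenever $\alpha_k$ is irrational. Nor do we obtain a closed form for $C_k$.

Section 2 encodes $\A_n^k$ by walks in a Weyl chamber. Since the bound on a letter depends on the number of earlier ascents, the available steps depend on the preceding step. The theorem of Denisov and Wachtel \cite{DW,DW2} on walks with independent steps therefore does not apply, and Section 3 proves the variant that we need. Theorems \ref{main} and \ref{dfin} are proved in Sections 4 and 5.

\section{Walks on marked partitions}

Our encoding starts from the parameters used in patience sorting \cite{AD}. Bousquet-M\'elou \cite{BM} used parameters of the same kind for permutations with no long monotone subsequence.

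For a word $x$ and $j\in[k]$, let $m_j(x)$ be the largest letter that ends a decreasing subsequence of length $j$, with $m_j(x)=0$ if there is no such subsequence. Then $m_1(x)\geq\cdots\geq m_k(x)\geq0$.

\begin{lemma}\label{update}
Suppose that $x$ avoids $k\cdots210$, and let $v\geq0$. Then $xv$ avoids this pattern if and only if $v\geq m_k(x)$. In that case, let $j$ be the least index with $m_j(x)\leq v$. Then $m_j(xv)=v$, and $m_l(xv)=m_l(x)$ for $l\neq j$.
\end{lemma}

\pf For $2\leq l\leq k+1$, the appended letter ends a decreasing subsequence of length $l$ exactly when $m_{l-1}(x)>v$. Taking $l=k+1$ gives the first assertion. It also follows that $m_l(xv)=\max\{m_l(x),v\}$ for $l\leq j$, and that $m_l$ is unchanged for $l>j$. \qed

A {\em marked partition} is a pair $(\lambda,i)\in\Z^k\times[k]$ such that
$$0\leq\lambda_1\leq\cdots\leq\lambda_k\quad\text{and}\quad\lambda_{i-1}<\lambda_i,$$
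where $\lambda_0=0$. Let $D_k$ be the set of marked partitions. Write $e_1,\ldots,e_k$ for the unit vectors and $\one=(1,\ldots,1)$. For $j\in[k]$ and an integer $c\geq0$, the {\em step} $(j,c)$ acts on $\Z^k\times[k]$ by
\begin{equation}\label{step}
(\lambda,i)\longmapsto(\lambda-ce_j+\chi\one,\ j),\qquad
\chi=\begin{cases}1&\text{if $j<i$, or if $j=i$ and $c>0$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus a step removes $c$ squares from row $j$, and adds a full column if $\chi=1$.

The {\em state} of $x\in\A_n^k$ is the pair $(\lambda,i)$, where $\lambda_l=\asc(x)+1-m_l(x)$ and $i$ is the least index with $m_i(x)\leq x_n$. By Lemma \ref{update}, $x_n=m_i(x)$. The sequence $0$ has state $z_0=(\one,1)$.

\begin{theorem}\label{bij}
Listing the states of the nonempty prefixes is a bijection from $\A_{n+1}^k$ to the set of walks that start at $z_0$, take $n$ steps \eqref{step}, and stay in $D_k$. Ascents correspond to steps with $\chi=1$. If $x$ has state $(\lambda,i)$, then $\ext(x)=\lambda_k+1$.
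\end{theorem}

\pf We use induction on $n$. Let $x$ have state $(\lambda,i)\in D_k$, and abbreviate $m_l=m_l(x)$. The letters that can be appended are those with $m_k\leq v\leq\asc(x)+1$, and there are $\lambda_k+1$ of them. Write $v=m_j+c$, with $j$ as in Lemma \ref{update}.

The last letter of $x$ is $m_i$. If $j<i$, then $v\geq m_j>m_i$. If $j>i$, then $v<m_{j-1}\leq m_i$. If $j=i$, then $v>m_i$ exactly when $c>0$. Hence $\asc(xv)=\asc(x)+\chi$, and by Lemma \ref{update} the state of $xv$ is given by \eqref{step}.

It remains to identify the pairs $(j,c)$ that occur. For $j\geq2$ the condition is $m_j+c<m_{j-1}$, that is, $\lambda_{j-1}<\lambda_j-c$. For $j=1$ the condition is $c\leq\lambda_1$, and this is equivalent to $\lambda_1-c+\chi>0$. Indeed, the equivalence is clear if $\chi=1$. If $\chi=0$, then $i=1$ and $c=0$, so both inequalities hold. In each case the condition says exactly that the step ends in $D_k$. \qed

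For example, take $k=3$. The sequence $012103$ corresponds to the walk
$$(111,1),\ (122,1),\ (133,1),\ (123,2),\ (123,3),\ (134,1),$$
whose steps are $(1,1),(1,1),(2,1),(3,0),(1,1)$.

\begin{lemma}\label{reach}
If $0<\lambda_1<\cdots<\lambda_k$ are integers, then some walk in $D_k$ leads from $z_0$ to $(\lambda,k)$.
\end{lemma}

\pf Put $N=\lambda_k$. The word $(01)^N$ followed by the letters $N+2-\lambda_1,\ldots,N+2-\lambda_k$ is an ascent sequence with $N+1$ ascents. Its last $k$ letters are decreasing and at least $2$. It therefore avoids $k\cdots210$ and has state $(\lambda,k)$. \qed

For $k=2$ the mark can be eliminated. Consider the rooted tree whose root, on level $1$, is labelled $(1,1)$, and in which the children of $(a,b)$ are
\begin{equation}\label{tree}
(a+c,\ b+1-c)\quad(1\leq c\leq b),\qquad (a-c,\ b+1)\quad(1\leq c\leq a).
\end{equation}
By \cite[Lemma 2.2]{Lin}, this tree generates the inversion sequences with no weakly decreasing subsequence of length $3$. These are the triangular fillings in Yan's proof of Theorem \ref{yan}. Let $E(t,q)$ be the sum of $t^nq^{a+b}$ over all vertices, where $n$ is the level and $(a,b)$ the label.

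\begin{lemma}\label{ktwo}
With $T=t/(1-t)$, we have $F_2^{\ext}(t,q)=qT\,(q+E(T,q))$. This series is D-finite.
\end{lemma}

\pf Label the state $(\lambda,1)$ by $(a,b)=(\lambda_2-\lambda_1,\lambda_1)$, and the state $(\lambda,2)$ by $(a,b)=(\lambda_2-\lambda_1-1,\lambda_1+1)$. Then $\ext=a+b+1$, and the sequence $01$ has label $(1,1)$. Primitive sequences correspond to walks with no step having $j=i$ and $c=0$. The other admissible steps produce the following labels:
$$\begin{array}{c|ll}
 &j=1&j=2\\ \hline
i=1&(a+c,b+1-c),\ 1\leq c\leq b\quad&(a-c-1,b+1),\ 0\leq c<a\\
i=2&(a+c+1,b-c),\ 0\leq c<b&(a-c,b+1),\ 1\leq c\leq a.
\end{array}$$
Both rows agree with \eqref{tree}. Every sequence arises from a unique primitive one by repeating letters, and repetition does not change the state. This proves the identity.

By \cite[Theorem 3.1]{Lin}, $E(t,1+y)$ is the nonnegative part in $y$ of an algebraic series in $\Q[y,y^{-1}][[t]]$. D-finiteness now follows from the closure properties in \cite{Lip}. \qed

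\section{Markov additive walks in a chamber}

This section follows the strategy of Denisov and Wachtel \cite{DW,DW2}, which combines a coupling with Brownian motion, an iteration over time scales, and time reversal. The one-dimensional problem for walks driven by a finite Markov chain was solved by Grama, Lauvergnat and Le Page \cite{GLL}.

Let $d\geq2$ and let $I$ be a finite set. Let $Z_n=(S_n,J_n)$ be a Markov chain on $\Z^d\times I$ that moves from $(y,i)$ to $(y+\delta,j)$ with probability $P_{ij}(\delta)$. Define the matrix $\widehat P(s)$ by $\widehat P(s)_{ij}=\sum_\delta P_{ij}(\delta)e^{\langle s,\delta\rangle}$. We make three assumptions.
\begin{itemize}
\item[(H1)] $\widehat P(s)$ is finite for $s$ near $0$, and all entries of $\widehat P(0)$ are positive.
\item[(H2)] For each $l\in[d]$ there are $i$ and $\delta$ with $P_{ii}(\delta)>0$ and $P_{ii}(\delta+e_l)>0$.
\item[(H3)] The Perron root $R(s)$ of $\widehat P(s)$ satisfies $\nabla R(0)=0$.
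\end{itemize}
Let $\pi$ be the stationary distribution of $\widehat P(0)$, and let $\Sigma$ be the Hessian of $\log R$ at $0$. We write $z=(y,i)$ and $z'=(y',j)$. The letters $c,C$ denote positive constants that depend only on the chain and may change from line to line. A quantity is {\em negligible} if it is $O(n^{-A})$ for every $A$.

\begin{lemma}\label{free}
The matrix $\Sigma$ is positive definite. Let $G_t$ be the centred Gaussian density with covariance $t\Sigma$. Uniformly in $z$ and $z'$,
\begin{gather}
\PP_z(Z_n=z')=\pi_jG_n(y'-y)+O(n^{-(d+1)/2}),\label{llt}\\
\EE_z\exp(c|S_l-y|/\sqrt n)\leq C\qquad(0\leq l\leq n).\label{tail}
\end{gather}
\end{lemma}

\pf Let $\theta\in[-\pi,\pi]^d$, and apply (H2) to a coordinate with $|\theta_l|$ maximal. It shows that the matrix of absolute values of $\widehat P(\ii\theta)$ has a row sum at most $1-c|\theta|^2$. By (H1), every row sum of its square is at most $1-c|\theta|^2$, with a smaller $c$. Thus $\|\widehat P(\ii\theta)^n\|\leq Ce^{-cn|\theta|^2}$.

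For small $\theta$, perturbation of the simple eigenvalue $1$ gives
$$(\widehat P(\ii\theta)^n)_{ij}=R(\ii\theta)^n(\pi_j+O(|\theta|))+O(e^{-cn}),\qquad
\log R(\ii\theta)=-\tfrac12\langle\theta,\Sigma\theta\rangle+O(|\theta|^3).$$
Hence $\Sigma$ is positive definite, and on the whole cube
$$(\widehat P(\ii\theta)^n)_{ij}=\pi_je^{-n\langle\theta,\Sigma\theta\rangle/2}+O\big((|\theta|+n|\theta|^3)e^{-cn|\theta|^2}+e^{-cn}\big).$$
Fourier inversion yields \eqref{llt}. For small real $s$ we have $\EE_ze^{\langle s,S_l-y\rangle}\leq CR(s)^l\leq Ce^{Cl|s|^2}$, which yields \eqref{tail}. \qed

By \eqref{tail}, for fixed $\varepsilon>0$ a displacement exceeding $n^{1/2+\varepsilon}$ within $n$ steps has negligible probability. This remains true if the event is weighted by a fixed power of the displacement.

Let $W=\{y\in\R^d:0<y_1<\cdots<y_d\}$, and let $D$ be any set with
$$(W\cap\Z^d)\times I\subseteq D\subseteq(\overline W\cap\Z^d)\times I.$$
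Let $\tau$ be the first time at which $Z_n\notin D$, and put $p_n(z,z')=\PP_z(Z_n=z',\ \tau>n)$. The reversed chain has transition probabilities $P^*_{ji}(\delta)=\pi_iP_{ij}(-\delta)/\pi_j$. It satisfies (H1)--(H3) with the same $\Sigma$. Marking its quantities by a star, we have
\begin{equation}\label{rev}
\pi_i\,p_n(z,z')=\pi_j\,p_n^*(z',z).
\end{equation}

Let $B$ be Brownian motion with covariance $\Sigma$, let $\tau_B$ be its exit time from $W$, and let $G_t^W(y,y')$ be its transition density when killed at $\tau_B$. Define $\alpha$ by formula \eqref{alphadef} applied to the cone $\Sigma^{-1/2}W$, and put $p=\alpha-d/2$. This cone is convex, so $p\geq1$. We use the following known facts.

\begin{theorem}{\upshape (See \cite{BS}, \cite[Lemma 18]{DW} and \cite[Section 2]{DW2})}\label{bm}
There is a function $h$ on $\R^d$, homogeneous of degree $p$, positive on $W$ and zero elsewhere, such that
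$$|h(y)-h(y')|\leq C(|y|+|y'|)^{p-1}|y-y'|,\qquad \EE_y[h(B_t);\tau_B>t]=h(y).$$
There is also $\kappa>0$ such that, as $t\to\infty$, uniformly for $y,y'\in\overline W$ with $|y|,|y'|=o(\sqrt t)$,
$$\PP_y(\tau_B>t)\leq Ch(y)t^{-p/2},\qquad G_t^W(y,y')=(\kappa+o(1))h(y)h(y')t^{-\alpha}.$$
\end{theorem}

We first compare the killed chain with the killed Brownian motion. Put
$$\gamma=\frac1{20},\qquad\beta=\frac\gamma{2d+3},\qquad\eta=\frac\beta{4p}.$$

\begin{lemma}\label{compare}
For $z\in D$ and every bounded Lipschitz function $\varphi$ on $\R^d$,
$$\big|\EE_z[\varphi(S_n);\tau>n]-\EE_y[\varphi(B_n);\tau_B>n]\big|\leq Cn^{-\gamma}\big(\|\varphi\|_\infty+\sqrt n\Lip\varphi\big).$$
\end{lemma}

\pf Let $\ell=\lfloor n^{4/5}\rfloor$, and cut $[0,n]$ into $O(n^{1/5})$ blocks of integer lengths between $\ell$ and $2\ell$. Consider a block of length $\ell'$. Compare the increment of $S$ over it, conditionally on the past, with a vector of density $G_{\ell'}$ rounded to the nearest lattice point. By \eqref{llt} their point masses differ by $O(\ell^{-(d+1)/2})$. Both have negligible mass outside the ball of radius $\ell^{1/2+1/(8d)}$. Their total variation distance is therefore $O(\ell^{-3/8})$.

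Couple these two vectors optimally, one block after another. The conditional law of each Gaussian vector does not depend on the past, so the Gaussian vectors are independent. Interpolating by Brownian bridges produces $B$, started at $y$. Some coupling fails with probability $O(n^{1/5}\ell^{-3/8})=O(n^{-1/10})$. The rounding errors add up to $O(n^{1/5})$, and an oscillation of $S$ or $B$ exceeding $n^{9/20}$ inside a block has negligible probability. Hence, outside an event of probability $O(n^{-1/10})$,
\begin{equation}\label{close}
\sup_{0\leq t\leq n}|S_{\lfloor t\rfloor}-B_t|\leq Cn^{1/2-\gamma}.
\end{equation}
Suppose that \eqref{close} holds and exactly one of the events $\tau>n$ and $\tau_B>n$ occurs. Then one of the $d$ linear forms defining $W$ has its minimum along $B|_{[0,n]}$ within $Cn^{1/2-\gamma}$ of zero. By the reflection principle, each such minimum has a density bounded by $Cn^{-1/2}$. So this happens with probability $O(n^{-\gamma})$, and the lemma follows. \qed

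\begin{lemma}\label{killed}
Uniformly in $z,z'\in D$, we have $p_n(z,z')=\pi_jG_n^W(y,y')+O(n^{-d/2-\beta})$.
\end{lemma}

\pf We distinguish two cases.

Suppose that $y'$ is within distance $n^{1/2-\beta}$ of $\partial W$. The reflection principle gives $\PP_{y'}(\tau_B>\lfloor n/2\rfloor)=O(n^{-\beta})$. By Lemma \ref{compare}, the same bound holds for the reversed chain started at $z'$. Using \eqref{rev}, and \eqref{llt} for the remaining $\lceil n/2\rceil$ steps, we get $p_n(z,z')=O(n^{-d/2-\beta})$. The symmetry of $G^W_n$ gives the same bound for $G_n^W(y,y')$.

Otherwise put $\ell=\lceil n^{1-4\beta}\rceil$ and $\varphi(u)=G_\ell(y'-u)$. A path that leaves $D$ during its last $\ell$ steps and ends at $z'$ oscillates by at least $n^{1/2-\beta}$ during those steps. This has negligible probability. By \eqref{llt},
$$p_n(z,z')=\pi_j\EE_z[\varphi(S_{n-\ell});\tau>n-\ell]+O(\ell^{-(d+1)/2}).$$
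Similarly, for $u\in W$ the difference
$$G_\ell(y'-u)-G_\ell^W(u,y')=\EE_u[G_{\ell-\tau_B}(y'-B_{\tau_B});\tau_B<\ell]$$
is negligible. So $G_n^W(y,y')$ differs negligibly from $\EE_y[\varphi(B_{n-\ell});\tau_B>n-\ell]$. By Lemma \ref{compare}, the total error is $O(n^{1/2-\gamma}\ell^{-(d+1)/2})=O(n^{-d/2-\beta})$. \qed

Call $m$ {\em suitable} for $n$ if $n^{1-2\eta}\leq m\leq n^{1-\eta}$. Given $z\in D$ and a large integer $N$, define
$$n_0=\max\{N,\lceil|y|^2\rceil\},\qquad n_{l+1}=\lceil n_l^{1/(1-\eta)}\rceil.$$
If $N$ is large, then $n_{l+1}\geq2n_l$ and $n_l$ is suitable for $n_{l+1}$. Moreover, for every $n\geq n_0^2$ some $n_l$ is suitable for $n$, because the largest $n_l\leq n^{1-\eta}$ is at least $\frac12n^{(1-\eta)^2}\geq n^{1-2\eta}$. Put
$$H_l=\EE_z[h(S_{n_l});\tau>n_l],\qquad Q_l=1+n_l^{p/2}\,\PP_z(\tau>n_l).$$

\begin{lemma}\label{iterate}
If $N$ is fixed large enough, then $H_l+Q_l\leq C(1+|y|)^p$ for all $z\in D$ and all $l$. The limit $V(z)=\lim_lH_l$ exists, and $V(z)=h(y)+O((1+|y|)^{p-\beta})$.
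\end{lemma}

\pf Let $\zeta\in D$ have position $u$, and let $n/2\leq n'\leq n$. Apply Lemma \ref{compare} to $h$ multiplied by a Lipschitz cutoff at scale $n^{1/2+\eta}$, and also to the constant $1$. With \eqref{tail} and Theorem \ref{bm}, this gives
\begin{align}
\EE_\zeta[h(S_{n'});\tau>n']&=h(u)+O(n^{p/2+p\eta-\beta})&&\text{if }|u|\leq\sqrt n,\label{hstep}\\
\PP_\zeta(\tau>n')&\leq Ch(u)n^{-p/2}+Cn^{-\beta}&&\text{if }|u|\leq n^{1/2-\eta/4}.\label{qstep}
\end{align}
Take $m=n_l$ and $n=n_{l+1}$. Since $|y|\leq\sqrt m\leq n^{1/2-\eta/2}$, the event $|S_m|>n^{1/2-\eta/4}$ contributes negligibly to $H_l$, $H_{l+1}$ and $Q_{l+1}$. Also $\PP_z(\tau>m)\leq Q_ln^{-p/2+p\eta}$. The Markov property at time $m$, together with \eqref{hstep}, \eqref{qstep} and $2p\eta=\beta/2$, yields
\begin{equation}\label{rec}
|H_{l+1}-H_l|\leq A\varepsilon_lQ_l,\qquad Q_{l+1}\leq A(1+H_l)+A\varepsilon_lQ_l,
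\end{equation}
where $\varepsilon_l=n_{l+1}^{-\beta/2}$. The constant $A\geq1$ does not depend on $z$, on $l$, or on the large number $N$. Note that $\sum_l\varepsilon_l=O(n_0^{-\beta/2})$.

Put $M=n_0^{p/2}$. Then $Q_0\leq2M$, and by \eqref{tail} we may assume $H_0\leq AM$. Let $A'=2A(A+2)$, and choose $N$ so large that $AA'\sum_l\varepsilon_l\leq1$. Induction using \eqref{rec} gives $H_l\leq(A+1)M$ and $Q_l\leq A'M$ for all $l$. Consequently $H_l$ converges, and $V(z)=H_0+O(Mn_0^{-\beta/2})$. Finally, \eqref{hstep} gives $H_0=h(y)+O(Mn_0^{-\beta/2})$. \qed

\begin{theorem}\label{cone}
For all $z,z'\in D$,
$$\lim_{n\to\infty}n^\alpha p_n(z,z')=\kappa\pi_jV(z)V^*(z'),\qquad
\sup_{n\geq1}n^\alpha p_n(z,z')\leq C(1+|y|+|y'|)^{4\alpha}.$$
The limit is positive if $y=y'=L(1,2,\ldots,d)$ with $L$ a sufficiently large integer.
\end{theorem}

\pf Let $n_l,H_l,Q_l$ belong to $z$, and let $n_l^*,H_l^*,Q_l^*$ belong to the reversed chain started at $z'$. If $n<\max\{n_0,n_0^*\}^2$, the upper bound follows from $p_n\leq1$. Otherwise choose $m=n_l$ and $m'=n^*_{l'}$ suitable for $n$. By \eqref{rev},
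$$p_n(z,z')=\sum_{\zeta,\zeta'\in D}p_m(z,\zeta)\,p_{n-m-m'}(\zeta,\zeta')\,\frac{\pi_j}{\pi_{j'}}\,p^*_{m'}(z',\zeta'),$$
where $j'$ is the second component of $\zeta'$. The terms in which $\zeta$ or $\zeta'$ has position of norm greater than $n^{1/2-\eta/4}$ have a negligible sum. In the other terms, estimate the middle factor by Lemma \ref{killed} and Theorem \ref{bm}. We obtain, uniformly,
$$n^\alpha p_n(z,z')=(\kappa\pi_j+o(1))H_lH^*_{l'}+O(n^{2p\eta-\beta}Q_lQ^*_{l'}).$$
Since $2p\eta-\beta<0$, all three assertions follow from Lemma \ref{iterate} and the homogeneity of $h$. \qed

\section{Proof of the asymptotic formula}

We now turn the walks of Section 2 into a chain of the above kind. With Section 5 in view, we give each ascent a weight $g\geq1$. Theorem \ref{main} needs only $g=1$.

For $s\in(0,\infty)^k$, put
$$r_j=e^{-s_j},\qquad u_j=1-r_j,\qquad v=\frac g{r_1\cdots r_k}>1.$$
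Give a step \eqref{step} with displacement $\delta$ the weight $g^\chi e^{\langle s,\delta\rangle}=v^\chi r_j^c$. The total weight of the steps from mark $i$ to mark $j$ is
$$M_{ij}=\begin{cases}v/u_j&\text{if }j<i,\\ v/u_j-(v-1)&\text{if }j=i,\\ 1/u_j&\text{if }j>i.\end{cases}$$
Let $\rho=\rho(s)$ be the Perron root of this positive matrix.

\begin{lemma}\label{perron}
Let $w$ be the unique number in $(0,\min_ju_j)$ such that
\begin{equation}\label{kernel}
v\prod_{j=1}^k\Big(1-\frac w{u_j}\Big)=1.
\end{equation}
Then $\rho=(v-1)(1/w-1)$, with right eigenvector $f_i=\prod_{j\leq i}(1-w/u_j)^{-1}$.
\end{lemma}

\pf The left side of \eqref{kernel} decreases from $v$ to $0$ on the given interval, so $w$ is well defined. We have $f_0=1$, $f_k=v$ and $f_j/u_j=(f_j-f_{j-1})/w$. Hence
\begin{align*}
\sum_{j=1}^kM_{ij}f_j&=\sum_{j=1}^k\frac{f_j}{u_j}+(v-1)\Big(\sum_{j=1}^i\frac{f_j}{u_j}-f_i\Big)\\
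&=\frac{v-1}w+(v-1)\Big(\frac{f_i-1}w-f_i\Big)=(v-1)\Big(\frac1w-1\Big)f_i.
\end{align*}
A positive eigenvector belongs to the Perron root. \qed

\begin{lemma}\label{hess}
Let $2\leq d\leq k$, suppose that $r_1=\cdots=r_d=r$, and put $u=1-r$. Let $\Sigma$ be the Hessian of $\log\rho$ in $s_1,\ldots,s_d$. On the vectors with coordinate sum zero, $\Sigma$ acts as the scalar
\begin{equation}\label{aform}
a=\frac{r(2u-u^2-w)}{u^2(u-w)^2(1-w)}\Big(\sum_{j=1}^k\frac1{u_j-w}\Big)^{-1}.
\end{equation}
On $(1,\ldots,1)$ it acts as a scalar $b$, equal to $1/d$ times the second derivative of $\log\rho$ with respect to the common value of $s_1,\ldots,s_d$. If $a,b>0$, then $\Sigma^{-1/2}W=K_d(\sqrt{b/a})$.
\end{lemma}

\pf By Lemma \ref{perron}, $\rho$ is a symmetric function of $s$. So $\Sigma$ is scalar on both subspaces, and $b$ is as stated. Write \eqref{kernel} as $\log v+\sum_j\phi(s_j,w)=0$, where
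$$\phi(s_j,w)=\log(1-w-e^{-s_j})-\log(1-e^{-s_j}).$$
Then $\partial\phi/\partial w=-1/(u_j-w)$, and for $j\leq d$,
$$\frac{\partial^2\phi}{\partial s_j^2}=\frac r{u^2}-\frac{r(1-w)}{(u-w)^2}=-\frac{rw(2u-u^2-w)}{u^2(u-w)^2}.$$
Move $(s_1,\ldots,s_d)$ along a unit vector with coordinate sum zero. Then $v$ is constant. Implicit differentiation gives $w'=0$ and $w''\sum_j(u_j-w)^{-1}=\partial^2\phi/\partial s_1^2$. Since $a=-w''/(w(1-w))$, we get \eqref{aform}. Finally, with $\sigma=\sqrt{b/a}$ we have $\Sigma^{1/2}z=\sqrt a\,(z-(1-\sigma)\bar z\one)$, which identifies the cone. \qed

For fixed $s$, define a Markov chain on $\Z^k\times[k]$ by taking each step from mark $i$ to mark $j$ with probability $g^\chi e^{\langle s,\delta\rangle}f_j/(\rho f_i)$. We call it the {\em tilted chain}. It satisfies (H1), and its Perron root is $R(s')=\rho(s+s')/\rho(s)$. The steps $(l,1)$ and $(l,2)$ from mark $l$ show that it satisfies (H2). If $x\in\A^k_{n+1}$ has state $(\lambda,j)$, then the tilted chain follows the walk of $x$ with probability
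\begin{equation}\label{tilt}
\rho^{-n}g^{\asc(x)}e^{\langle s,\lambda-\one\rangle}f_j/f_1.
\end{equation}

\begin{lemma}\label{crit}
Suppose that $s_1=\cdots=s_k$, and that the derivative of $\rho$ in the direction $\one$ vanishes at $s$. Let $a,b$ be as in Lemma \ref{hess} with $d=k$. Then $a,b>0$, and for some $C>0$,
$$\sum_{x\in\A_n^k}g^{\asc(x)}\sim C\rho^nn^{-\alpha},\qquad\alpha=\alpha(k,\sqrt{b/a}).$$
\end{lemma}

\pf By symmetry $\nabla\rho(s)=0$, so the tilted chain satisfies (H3). Lemma \ref{free} gives $a,b>0$. Take $D=D_k$ in Section 3. By Theorem \ref{bij} and \eqref{tilt},
$$\rho^{-n}n^\alpha\sum_{x\in\A_{n+1}^k}g^{\asc(x)}=\sum_{(\lambda,j)\in D_k}n^\alpha p_n(z_0,(\lambda,j))\,e^{-\langle s,\lambda-\one\rangle}\frac{f_1}{f_j}.$$
Since all $s_j$ are positive, Theorem \ref{cone} and dominated convergence show that the right side has a finite limit. Let $z_1=(L(1,\ldots,k),k)$ with $L$ large. By Lemma \ref{reach}, $p_m(z_0,z_1)>0$ for some $m$. We have $p_n(z_0,z_1)\geq p_m(z_0,z_1)p_{n-m}(z_1,z_1)$, so the limit is positive by the last assertion of Theorem \ref{cone}. \qed

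\noindent{\it Proof of Theorem \ref{main}.}
The function $2(1-u)^k+ku(1+u)-2$ is strictly convex on $[0,1]$. It vanishes at $0$ with negative derivative and is positive at $1$. Thus $\xi$ exists and is unique.

Take $g=1$ and $u_1=\cdots=u_k=u$. Then $v=(1-u)^{-k}$, and \eqref{kernel} reduces to $w=u^2$. Hence
$$\rho=(v-1)(u^{-2}-1).$$
Let primes denote derivatives with respect to the common value of the $s_j$, so that $v'=kv$ and $u'=1-u$. We find
$$(\log\rho)'=\frac{kv}{v-1}-\frac2{u(1+u)},\qquad
(\log\rho)''=-\frac{k^2v}{(v-1)^2}+\frac{2(1+2u)(1-u)}{u^2(1+u)^2}.$$
By \eqref{xi}, the first derivative vanishes at $u=\xi$, where $\rho=\mu_k$. At this point $k^2v/(v-1)^2=4(1-\xi)^k/(\xi^2(1+\xi)^2)$. Therefore Lemma \ref{hess} gives
$$a=\frac2{k\xi^2(1+\xi)},\qquad b=\frac{2\big(1+\xi-2\xi^2-2(1-\xi)^k\big)}{k\xi^2(1+\xi)^2}.$$
Thus $b/a=\sigma_k^2$, and the theorem follows from Lemma \ref{crit}. \qed

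The next lemma locates the exponent. It is needed for both remaining results.

\begin{lemma}\label{expo}
For $d\geq2$ and $0<\sigma\leq1$,
$$d^2+\frac d2\leq\alpha(d,\sigma)\leq\frac1\sigma\Big(d^2+\frac d2\Big).$$
For fixed $d$, we have $\alpha(d,\sigma)\to\infty$ as $\sigma\to0$.
\end{lemma}

\pf Let $h$ be the positive harmonic function on $K_d(\sigma)$ that vanishes on the boundary. It is homogeneous of degree $p=\alpha(d,\sigma)-d/2$. Then $he^{-|z|^2/2}$ is a positive Dirichlet eigenfunction of $-\Delta+|z|^2$ with eigenvalue $2p+d$. So $2\alpha(d,\sigma)$ is the lowest eigenvalue of this operator on $K_d(\sigma)$. For $\sigma=1$ we have $h=\prod_iz_i\prod_{i<j}(z_j^2-z_i^2)$ and $p=d^2$. Since $\bar z>0$ on $K_d(\sigma)$, this cone is contained in $K_d(1)$, and the lower bound follows.

The linear map $Tz=z-(1-\sigma)\bar z\one$ sends $K_d(\sigma)$ onto $K_d(1)$, and $\sigma|z|\leq|Tz|\leq|z|$. Hence the Rayleigh quotient of a function $\psi\circ T$ is at most that of $\psi$ for the operator $-\Delta+\sigma^{-2}|z|^2$ on $K_d(1)$. By scaling, the latter operator has lowest eigenvalue $(2d^2+d)/\sigma$. This gives the upper bound.

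Finally, on $K_d(\sigma)$ the numbers $z_j-\bar z$ exceed $-\sigma\bar z$ and have sum zero. So $|z_j-\bar z|\leq d\sigma\bar z$. The spherical simplex therefore shrinks to a point as $\sigma\to0$, and $\Lambda\to\infty$. \qed

\noindent{\it Proof of Corollary \ref{cor}.}
Let $k\geq3$ and $y=\xi/(1-\xi)$. Expanding and discarding positive terms, we get
$$\mu_k=\frac{(1+2y)((1+y)^k-1)}{y^2}\geq\frac ky+\frac{k(k+3)}2+\frac{k(k-1)(k+4)}6\,y\geq\frac{k(k+3)}2+\frac{2k^2}{\sqrt6}.$$
The last quantity exceeds $1.3k^2+1.5k$, which exceeds $(k+1)^2$. By \cite{Chen}, the $(k+1)$-nonnesting partitions of $[n]$ correspond to vacillating tableaux with $2n$ steps and at most $k$ columns. Each step offers at most $k+1$ choices, so there are at most $(k+1)^{2n}$ such partitions. The first assertion follows.

The functions $2(1-y/k)^k+y(1+y/k)-2$ converge pointwise to $2e^{-y}+y-2$, which is negative on $(0,\omega)$ and positive on $(\omega,\infty)$. Hence $k\xi\to\omega$. It follows that $\mu_k/k^2\to(e^\omega-1)/\omega^2=1/(\omega(2-\omega))$ and $\sigma_k^2\to\omega-1>0$. Lemma \ref{expo} now gives $\alpha_k=\Theta(k^2)$. \qed

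\section{Proof of the D-finiteness theorem}

In view of Lemma \ref{ktwo}, two cases of Theorem \ref{dfin} remain:
\begin{itemize}
\item[(A)] $\mathrm{st}=\asc$ and $k\geq2$, where we put $d=k$;
\item[(B)] $\mathrm{st}=\ext$ and $k\geq3$, where we put $d=k-1$.
\end{itemize}
In both cases $d\geq2$. We show that the critical exponent depends on $q$ in a way that no differential equation allows. The notation $\asymp$ means that a ratio stays between two positive constants.

\begin{lemma}\label{largeq}
In cases {\upshape(A)} and {\upshape(B)}, for each sufficiently large $q$ there are positive numbers $\rho_q$ and $\nu_q$ such that
$$\sum_{x\in\A_n^k}q^{\mathrm{st}(x)}\asymp\rho_q^n\,n^{-\nu_q}\qquad(n\to\infty).$$
As $q\to\infty$, we have $\nu_q\to\infty$ and $\nu_q=O(q^{1/4})$.
\end{lemma}

\pf Put $\varepsilon=q^{-1/d}$, $r_1=\cdots=r_d=r$ and $u=1-r$. In case (A) take $g=q$. In case (B) take $g=1$ and $r_k=1/q$. In both cases $v=(\varepsilon r)^{-d}$, and \eqref{kernel} becomes
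$$1-\frac wu=\varepsilon r\quad\text{in case (A)},\qquad
1-\frac wu=\varepsilon r\Big(1-\frac w{1-\varepsilon^d}\Big)^{-1/d}\quad\text{in case (B)}.$$
Let $r_*=(d-1)/d$. By the implicit function theorem, each equation has a solution $w(r,\varepsilon)$ that is analytic near $(r_*,0)$, with $w(r,0)=u$. For small $\varepsilon>0$ this is the root in Lemma \ref{perron}, and $u-w\asymp\varepsilon$. The function
\begin{equation}\label{scaled}
\varepsilon^d\rho=(r^{-d}-\varepsilon^d)(1/w-1)
\end{equation}
is analytic near $(r_*,0)$. At $\varepsilon=0$ it equals $r^{1-d}/(1-r)$, which has a nondegenerate minimum at $r_*$. So for small $\varepsilon$ there is a critical point $r(\varepsilon)$ tending to $r_*$. Fix $r=r(\varepsilon)$ and let $\rho_q$ be the resulting value of $\rho$. By symmetry, $\partial\rho/\partial s_j=0$ for all $j\leq d$.

In Lemma \ref{hess}, $b$ tends to a positive limit as $\varepsilon\to0$, whereas \eqref{aform} gives $a\asymp1/\varepsilon$. Thus $\sqrt{b/a}\asymp q^{-1/(2d)}$. Put $\nu_q=\alpha(d,\sqrt{b/a})$. The assertions about $q\to\infty$ follow from Lemma \ref{expo}. In case (A), Lemma \ref{crit} completes the proof.

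In case (B), fix a large $q$ and write $\nu=\nu_q$. Let $\widetilde Z_n=(\widetilde S_n,J_n)$ be the tilted chain with the last coordinate of $S_n$ deleted. It satisfies (H1)--(H3). Let $\widetilde D$ be the projection of $D_k$, so that Theorem \ref{cone} applies to $\widetilde Z$ and $\widetilde D$ with exponent $\nu$. Since $\ext=\lambda_k+1$ and $e^{s_k}=q$, formula \eqref{tilt} gives
\begin{equation}\label{extsum}
\sum_{x\in\A^k_{n+1}}q^{\ext(x)}\asymp\rho_q^n\,\EE_{z_0}\big[r^{S_{n,1}+\cdots+S_{n,d}};\ Z_0,\ldots,Z_n\in D_k\big].
\end{equation}
Requiring only that $\widetilde Z$ stay in $\widetilde D$, we see from Theorem \ref{cone} that the expectation is $O(n^{-\nu})$.

For the lower bound, let $\mathcal E_n$ be the event that $\widetilde Z$ stays in $\widetilde D$ for $n$ steps and ends where it started. By Theorem \ref{cone} we can fix $y\in W\cap\Z^d$ such that, when $\widetilde Z_0=(y,k)$, the sequence $n^\nu\PP(\mathcal E_n)$ has a positive limit. Start $Z$ at $((y,L),k)$ with $L>y_d$, and let $\mathcal B_l$ be the event $S_{l,k}\leq S_{l,d}$.

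By \eqref{scaled} and $s_k=-d\log\varepsilon$, we have $\partial\log\rho/\partial s_k=1+O(\varepsilon)>0$. Hence $R(\theta(e_d-e_k))<1$ for small $\theta>0$. The exponential Markov inequality then gives $\PP(\mathcal B_l)\leq Ce^{-c(L+l)}$, with constants independent of $L$ and $l$. For $1\leq l\leq n/2$, the Markov property, Theorem \ref{cone}, the Cauchy--Schwarz inequality and \eqref{tail} give
$$\PP(\mathcal B_l\cap\mathcal E_n)\leq Cn^{-\nu}\,\EE\big[(1+|\widetilde S_l|)^{4\nu};\mathcal B_l\big]\leq Cn^{-\nu}l^{2\nu}e^{-c(L+l)/2}.$$
For $l>n/2$ we use the bound on $\PP(\mathcal B_l)$ alone. Altogether,
$$\sum_{l=1}^n\PP(\mathcal B_l\cap\mathcal E_n)\leq Ce^{-cL/2}n^{-\nu}.$$
Fix $L$ large. Then for large $n$, with probability at least $cn^{-\nu}$, the event $\mathcal E_n$ occurs and no $\mathcal B_l$ with $l\leq n$ occurs. In that case $Z$ stays in $D_k$ and $\widetilde S_n=y$. By Lemma \ref{reach}, the starting point $((y,L),k)$ can be reached from $z_0$ in a fixed number of steps. So the expectation in \eqref{extsum} is at least a positive constant times $n^{-\nu}$. \qed

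We next use the following consequence of theorems of Andr\'e, the Chudnovskys and Katz: if a series with integer coefficients and positive radius of convergence is D-finite, then its minimal differential equation has only regular singular points, with rational exponents. This result, and the idea of applying it to walks in cones, can be found in the paper of Bostan, Raschel and Salvy \cite{BRS}.

\begin{lemma}\label{gfun}
Let $f=\sum_nf_nt^n\in\Z[[t]]$ satisfy $f_n\asymp\rho^nn^{-\nu}$, with $\rho>0$. Suppose that $\mathcal Lf=0$, where $\mathcal L$ is a nonzero linear differential operator with polynomial coefficients. Then $\nu$ is rational, $1/\rho$ is a zero of the leading coefficient of $\mathcal L$, and $\nu-1$ is a root of the indicial polynomial of $\mathcal L$ at $1/\rho$.
\end{lemma}

\pf Put $X=1-\rho t$. For every integer $m>\nu$, the hypothesis gives
\begin{equation}\label{blow}
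f^{(m)}(t)\asymp X^{\nu-1-m}\qquad(X\to0^+).
\end{equation}
Thus $f$ is singular at $1/\rho$, so the leading coefficient of $\mathcal L$ vanishes there.

By the result just quoted, $f$ has a convergent expansion $\sum_eX^eP_e(\log X)$. Here $e$ runs over finitely many sets $e_0+\Z_{\geq0}$ with $e_0\in\Q$, and the $P_e$ are polynomials of bounded degree. Call a term {\em singular} if it is not a polynomial in $X$, and let $e$ be the least exponent of a singular term. For large $m$, the dominant term of $f^{(m)}$ is $X^{e-m}$ times a nonzero polynomial in $\log X$. By \eqref{blow}, $e=\nu-1$. In particular $\nu$ is rational.

Continue $f$ once around $X=0$ and subtract $f$. Exactly the singular terms leave a nonzero contribution, each with its own exponent. We obtain a solution of $\mathcal L$ with leading exponent $\nu-1$, and this exponent must be a root of the indicial polynomial. \qed

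\noindent{\it Proof of Theorem \ref{dfin}.}
Suppose that, in case (A) or (B), $F_k^{\mathrm{st}}$ is annihilated by a nonzero operator $\mathcal L=\sum_ic_i(t,q)\,\partial_t^i$ with polynomial coefficients. The conditions on the coefficients of the $c_i$ form a linear system over $\Q$, so we may assume that $c_i\in\Q[t,q]$.

Regard $\mathcal L$ as an operator over an algebraic closure of $\Q(q)$. Its leading coefficient has finitely many zeros in $t$, and at each of them $\mathcal L$ has a nonzero indicial polynomial. The product of these polynomials is Galois invariant. Clearing denominators, we get a nonzero polynomial $\Pi(q,Y)\in\Q[q,Y]$. For all but finitely many values of $q$, the zeros and the indicial polynomials of the specialized operator are the specializations of the generic ones. By Lemmas \ref{largeq} and \ref{gfun}, for every sufficiently large integer $q$ the number $\nu_q-1$ is a rational root of $\Pi(q,Y)$.

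Factor $\Pi$ over $\Q$. By Hilbert's irreducibility theorem \cite[Chapter 9]{Lang}, there are infinitely many positive integers $q$ at which no irreducible factor of degree at least $2$ in $Y$ has a rational root. Hence a single factor of degree $1$ in $Y$ vanishes at $(q,\nu_q-1)$ for infinitely many positive integers $q$. Along these integers, $\nu_q$ agrees with a fixed rational function of $q$. A rational function that tends to infinity grows at least linearly. This contradicts Lemma \ref{largeq}, by which $\nu_q\to\infty$ and $\nu_q=O(q^{1/4})$. \qed

\end{document}
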